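\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{constru}[thm]{Construction}

\def\eps{\varepsilon}

\title{Subgraphs of large chromatic number in colorings\\ with a given number of rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wagner proved that an $r$-edge-coloring of $K_n$ with no rainbow triangle has an $s$-colored subgraph of chromatic number at least $n^{s/r}$. We extend this theorem to all colorings, with the optimal dependence on the number of rainbow triangles. Fix $s<r$ and put $k=\lceil r/s\rceil$. We show that if there are at most $R$ rainbow triangles, then some $s$-colored subgraph has chromatic number
$$\Omega\left(\max\left\{n^{1/k},\ n^{s/r}(1+R/n)^{-\frac{ks-r}{2r(k-1)}}\right\}\right),$$
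and that this is tight up to a constant factor for all $n$ and $R$. For example, if $r=3$, $s=2$ and $n\le R\le n^2$, then the answer is $\Theta(n^{5/6}R^{-1/6})$.

The same lower bound follows for $s$-colored directed paths in arbitrary tournaments. This extends Wagner's partial answer to a question of Loh.
\end{abstract}

\section{Introduction}

A triangle in an edge-colored complete graph is \emph{rainbow} if its edges have three different colors, and a coloring with no such triangle is a \emph{Gallai coloring}. Gallai \cite{gallai} showed that these colorings are built from $2$-colorings by repeated substitution. Thanks to this structure, several Ramsey-type problems have much larger answers for Gallai colorings than for general ones. We consider one such problem, that of finding a subgraph with few colors and large chromatic number, and determine how the answer decreases as the number of rainbow triangles grows.

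Throughout, $s<r$ are fixed positive integers, and we write
$$k=\lceil r/s\rceil,\qquad m=ks-r,\qquad \gamma=\frac{m}{2r(k-1)}.$$
Implied constants depend only on $r$. Given an edge coloring of $K_n$ with color set $[r]$, we let $G_S$ be the spanning subgraph formed by the edges with color in $S\subset[r]$. A subgraph is \emph{$s$-colored} if it uses at most $s$ colors.

\subsection{Chromatic number and rainbow triangles}

Since $K_n$ is the union of $k$ subgraphs that are $s$-colored, one of them always has chromatic number at least $n^{1/k}$. Fox--Grinshpun--Pach \cite{fgp} found the order of the largest $s$-colored clique that a Gallai coloring must contain. Wagner then solved the corresponding problem for the chromatic number.

\begin{thm}[Wagner, \cite{wagner}]\label{wagnerthm}
In a Gallai coloring of $K_n$ with $r$ colors, $\chi(G_S)\ge n^{s/r}$ for some set $S$ of $s$ colors.
\end{thm}

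This is sharp when $n$ is an $r$-th power. Wagner also observed that for $r=3$, $s=2$ the trivial bound $\sqrt n$ is sharp for general colorings, and that his method does not apply once rainbow triangles are present.

Let $h(n,r,s,R)$ be the minimum of $\max_{|S|=s}\chi(G_S)$ over all $r$-colorings of the edges of $K_n$ with at most $R$ rainbow triangles. We determine the order of magnitude of this function everywhere. In the first nontrivial case the answer is as follows.

\begin{thm}\label{three}
We have
$$h(n,3,2,R)=\begin{cases}
\Theta\left(n^{2/3}\right)&\text{if } 0\le R\le n,\\
\Theta\left(n^{5/6}R^{-1/6}\right)&\text{if } n\le R\le n^2,\\
\Theta\left(n^{1/2}\right)&\text{if } R\ge n^2.
\end{cases}$$
\end{thm}

Theorem \ref{three} is a special case of our main result.

\begin{thm}\label{main}
Let $s<r$ be fixed positive integers. Then for all $n\ge1$ and $R\ge 0$,
$$h(n,r,s,R)=\Theta\left(\max\left\{n^{1/k},\ n^{s/r}\left(1+R/n\right)^{-\gamma}\right\}\right).$$
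\end{thm}

So when $s$ does not divide $r$, Wagner's bound starts to fail at about $n$ rainbow triangles, and the trivial bound becomes the truth at about $n^{3-2/k}$ of them.

There is an easy way to get some bound from Theorem \ref{wagnerthm}: random sampling gives a set of $\Omega(n(1+R/n)^{-1/2})$ vertices with no rainbow triangle. This yields the exponent $s/(2r)$ in place of $\gamma$, which is always too large. In the setting of Theorem \ref{three} it says nothing once $R\ge n^{3/2}$. We know of no earlier improvement on this bound. Colorings with few rainbow triangles have been studied from other points of view by Gishboliner \cite{gish}, who proved a polynomial removal lemma for them, and by Grebennikov--Mattos--Szab\'o \cite{gms}.

Our proof also starts from a random Gallai sample, but it then recovers the contribution of the vertices that were not sampled. It uses three known ideas. We put weights on the Gallai decomposition using a factorization due to Csisz\'ar--K\"orner--Lov\'asz--Marton--Simonyi \cite{cklms}; the link between graph entropy and Gallai colorings goes back to K\"orner--Simonyi--Tuza \cite{kst}. We compare the sample with the whole graph by leaving out one vertex, as in the sampling lemma of G\"artner--Welzl \cite{gw}. Finally, we use a cyclic arrangement of color sets in the spirit of Frankl's work on $k$-wise intersecting families \cite{frankl}. The central counting step, Claim \ref{pairs}, is a version of Wagner's key inequality that also counts vertices outside the sample.

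\subsection{Directed paths in tournaments and Loh's question}

Loh \cite{loh} asked how long an $s$-colored directed path must occur in an $r$-edge-colored transitive tournament on $n$ vertices. Wagner \cite{wagner} suggested that the answer is $n^{s/r}$ for $r$-th powers $n$, and proved this bound for Gallai colorings of arbitrary tournaments. For unrestricted colorings, Gowers--Long \cite{gl} obtained $n^{1/2+\delta}$, with a small $\delta>0$, for $r=3$, $s=2$ and transitive tournaments. Fox--Sudakov--Wigderson \cite{fsw} obtained $\Omega(n^{1-O(1/\sqrt{\log r})})$ for $s=r-1$ and arbitrary tournaments. Theorem \ref{main} gives the following extension of Wagner's result.

\begin{thm}\label{paths}
If an $r$-edge-coloring of an $n$-vertex tournament has at most $R$ rainbow triangles, then it has an $s$-colored directed path on $\Omega\left(n^{s/r}(1+R/n)^{-\gamma}\right)$ vertices.
\end{thm}

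We do not settle Loh's question, and we do not claim that Theorem \ref{paths} is sharp for large $R$. What Theorem \ref{main} shows is that no better bound can be obtained from the chromatic number alone.

\section{The proof of Theorem \ref{paths} and the upper bound}

As in \cite{wagner}, we pass from chromatic number to paths by a classical theorem.

\begin{thm}[Gallai--Hasse--Roy--Vitaver, see \cite{gallairoy}]\label{ghrv}
However a graph $G$ is oriented, it contains a directed path with at least $\chi(G)$ vertices.
\end{thm}

\begin{proof}[Proof of Theorem \ref{paths}]
Apply Theorem \ref{ghrv} to the $s$-colored subgraph given by Theorem \ref{main}, oriented as in the tournament.
\end{proof}

For the upper bound in Theorem \ref{main} we place a Reed--Solomon code at the bottom of the usual lexicographic coloring. Write $B=\binom rs$.

\begin{constru}\label{constr}
Let $u$ be a positive integer and $p\ge B$ a prime. Choose distinct elements $\xi_S\in\mathbb F_p$, one for each $s$-set $S\subset[r]$. The vertices are the pairs $(a,f)$, where $a\in[u]^r$ and $f$ is a polynomial of degree less than $k$ over $\mathbb F_p$. If $a\ne a'$, the edge between $(a,f)$ and $(a',f')$ gets the least color $i$ with $a_i\neq a'_i$. If $a=a'$, it gets the least color that lies in no set $S$ with $f(\xi_S)=f'(\xi_S)$.
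\end{constru}

Such a color exists, because distinct polynomials agree in at most $k-1$ points and $(k-1)s<r$. The map $(a,f)\mapsto((a_i)_{i\in S},f(\xi_S))$ is a proper coloring of $G_S$, so $\chi(G_S)\le u^sp$.

The three vertices of a rainbow triangle have the same $a$, and at one of them two edges of color other than $1$ meet. Each vertex sends at most $Bp^{k-1}$ such edges to vertices with the same $a$. So any $n$ vertices span at most $B^2p^{2k-2}n$ rainbow triangles.

Put $y=\min\{(R/n)^{1/(2k-2)},n^{1/k}\}$. The bound in Theorem \ref{main} has order $n^{s/r}(1+y)^{-m/r}$. If $y<2B^2$, we use the lexicographic coloring of $[u]^r$ alone, with $u=\lceil n^{1/r}\rceil$. Otherwise we take a prime $p$ between $y/(2B)$ and $y/B$, put $u=\lceil (n/p^k)^{1/r}\rceil$, and keep $n$ vertices of Construction \ref{constr}. They span at most $R$ rainbow triangles, and $u^sp=O(n^{s/r}y^{-m/r})$. This proves the upper bound.

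\section{Proof of Theorem \ref{main}}

The lower bound is a consequence of the following statement.

\begin{thm}\label{technical}
Suppose that $s$ does not divide $r$, and let $\eps>0$ be a sufficiently small constant depending on $r$. Let $d\ge1/\eps$ be an integer, put $q=d^{1/(k-1)}$, and suppose that $q^k\le n$. If an $r$-edge-coloring of $K_n$ has at most $\eps^2d^2n$ rainbow triangles, then $\chi=\max_{|S|=s}\chi(G_S)$ satisfies
$$\chi^r=\Omega\left((n/d)^s\,q^{r-s}\right).$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
We have already seen the upper bound and the bound $\chi\ge n^{1/k}$, which suffices when $m=0$. If $m>0$, take $d=\lceil\eps^{-1}(1+R/n)^{1/2}\rceil$. We need $\chi=\Omega(n^{s/r}q^{-m/r})$. If $q^k>n$, this follows from $\chi\ge n^{1/k}$. Otherwise it is Theorem \ref{technical}, since $(n/d)^sq^{r-s}=n^sq^{-m}$.
\end{proof}

\subsection{Weights on the Gallai decomposition}

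A set $M\subset N$ of vertices is a \emph{module} of $N$ if each vertex of $N\setminus M$ is joined to all of $M$ in a single color. A partition of $N$ into modules has an edge-colored \emph{quotient}, with one vertex for each part. We use Gallai's theorem together with the standard modular decomposition of an edge-colored complete graph.

\begin{lemma}[Gallai, \cite{gallai}; see also \cite{ehr,gs}]\label{decomp}
Let $N$ be a set of at least two vertices that spans no rainbow triangle. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item For a unique color $z$, the graph formed by the edges of $N$ not colored $z$ is disconnected.
\item There is a unique partition of $N$ into at least three modules such that no union of two or more parts, other than $N$, is a module. Its quotient uses exactly two colors, and each of them forms a connected spanning subgraph of the quotient.
\end{enumerate}
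\end{lemma}

In case (i) the \emph{children} of $N$ are the components of the disconnected graph, and we put $Z(N)=\{z\}$. In case (ii) we call $N$ \emph{prime}; its children are the parts, and $Z(N)$ is the pair of colors in the quotient. Starting from a nonempty set $U$ with no rainbow triangle and iterating, we get the \emph{tree} of $U$. Its root is $U$, its leaves are the singletons, and all its nodes are modules of $U$. We need to know that this tree changes little when a vertex is deleted.

\begin{obs}\label{stable}
Let $M$ be a node of the tree of $U$ with $|M|\ge2$. For each $v\in M$ there is a node $M^v\subset M-v$ of the tree of $U-v$ such that the following hold.
\begin{enumerate}[(a)]
\item If $M$ has parent $N$, then $M^v$ has parent $N-v$. If $N$ is prime, then $M^v=M-v$.
\item At most one $v\in M$ has $|M^v|<|M|/2$.
\item For every set $Q$, at most one $v\in Q\cap M$ has $Q\cap M^v=\emptyset$.
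\end{enumerate}
\end{obs}

\begin{proof}
We follow the path from the root to $M$. Let $L'$ be a child of $L$ on this path, and suppose that $L-v$ is a node of the new tree. If $L$ is prime, its quotient is unchanged, so $L'-v$ is a child of $L-v$. If $Z(L)=\{z\}$, then the components of $L'-v$ in the graph of edges not colored $z$ are children of $L-v$. When $L'\ne M$ there is only one such component: some color of $Z(L')$ other than $z$ connects the quotient of $L'$, and no child of $L'$ has become empty.

So if $M$ is the root or has a prime parent, we take $M^v=M-v$, and (a)--(c) are clear. Otherwise let $Z(N)=\{z\}$, consider the connected graph of edges of $M$ not colored $z$, and let $M^v$ be a largest component of $M-v$. Then (a) holds.

If $v'$ lies in a component $C$ of $M-v$, then $M\setminus C$ is connected, contains $v$ and avoids $v'$. If $|M^v|<|M|/2$, it follows that $|M^{v'}|>|M|/2$, which proves (b). If $v'\notin M^v$, then $|M\setminus C|>|M^v|\ge|C|$ and so $v\in M^{v'}$, which proves (c).
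\end{proof}

Write $\overline S=[r]\setminus S$.

\begin{lemma}\label{weights}
There are positive numbers $\theta_c(M)$, one for each color $c$ and node $M$ of the tree of $U$, such that $\theta_c(U)=1$ and the products $\theta_S=\prod_{c\in S}\theta_c$ have the following properties.
\begin{enumerate}[(a)]
\item If $M$ is a child of $N$, then $\theta_c(M)=\theta_c(N)$ for $c\notin Z(N)$, and $\theta_{Z(N)}(M)=\theta_{Z(N)}(N)|M|/|N|$. In particular, $\theta_{[r]}(M)=|M|/|U|$.
\item If $Q$ is independent in $G_S$, then $\sum_M\theta_{\overline S}(M)\le\theta_{\overline S}(N)$, where the sum is over the children $M$ of $N$ that meet $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the weights from the root downwards. For the children $M$ of $N$, put $\pi_M=|M|/|N|$. If $|Z(N)|=1$, then (a) determines their weights.

Suppose that $Z(N)=\{z_1,z_2\}$. As in \cite{cklms}, let $(a_M)$ maximize $\sum\pi_M\log a_M$ over the convex hull of the indicator vectors of the $z_2$-colored cliques of the quotient. All $a_M$ are positive. A $z_1$-colored clique $K$ meets a $z_2$-colored clique at most once, so $\sum_{M\in K}a_M\le1$. If $K$ is a $z_2$-colored clique, then differentiating in the direction $1_K-a$ gives $\sum_{M\in K}\pi_M/a_M\le1$. We put
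$$\theta_{z_1}(M)=\theta_{z_1}(N)\,a_M,\qquad \theta_{z_2}(M)=\theta_{z_2}(N)\,\pi_M/a_M,$$
and leave the weights of the other colors unchanged.

Now we check (b). If $Z(N)\subset S$, then $Q$ meets at most one child. If $Z(N)\subset\overline S$, we use $\sum\pi_M=1$. In the remaining case, the children meeting $Q$ form a clique in the one color of $Z(N)\cap\overline S$, and we use the bounds just proved.
\end{proof}

\subsection{The random sample}

The rest of the paper proves Theorem \ref{technical}. Note that $1\le m\le s-1$. We write $X\gtrsim Y$ for $X=\Omega(Y)$. The constants in $\gtrsim$ may depend on $\eps$, but those in $O(\eps)$ and $O(\sqrt\eps)$ do not.

Let $V$ be the vertex set. For each $s$-set $S$, fix a proper vertex coloring $\phi_S$ of $G_S$ with at most $\chi$ values. We call these values \emph{labels}, and write $\ell_S(L)=|\phi_S(L)|$ for $L\subset V$. A \emph{cover} is a $k$-tuple of $s$-sets whose union is $[r]$. A vertex is determined by its $k$ labels under any cover. In particular, $\chi\ge n^{1/k}\ge q$.

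For $W\subset V$, let $U(W)$ be the set of vertices of $W$ that lie in no rainbow triangle within $W$. If $v\in U(W)$, then $U(W-v)=U(W)-v$. The following notions are all relative to $W$. Two vertices $w,w'\in V$ \emph{conflict} if $ww'x$ is a rainbow triangle for some $x\in W$. A \emph{pattern} is a pair $\mathbf p=(\mathcal S,\mathcal T)$ of families of $s$-sets. Let $M$ be a node of the tree of $U(W)$ with parent $N$, where we take $N=M$ for the root. Define
$$\mathrm{Box}_{\mathbf p}(W,M)=\left\{w\in V:\ \phi_S(w)\in\phi_S(M)\text{ for all }S\in\mathcal S,\ \ \phi_S(w)\in\phi_S(N)\text{ for all }S\in\mathcal T\right\}.$$
Let $\mathrm{Ext}^D_{\mathbf p}(W,M)$ be the set of those $w\in\mathrm{Box}_{\mathbf p}(W,M)\setminus W$ that conflict with at most $D$ vertices and for which $M\cup\{w\}$ is a module of $U(W)\cup\{w\}$. Both sets can only grow when $M$ is replaced by an ancestor.

Say that $v\in U(W)$ is \emph{caught} if there are a pattern $\mathbf p$, a choice of $F\in\{\mathrm{Box}_{\mathbf p},\mathrm{Ext}^d_{\mathbf p}\}$, and a node $M$ of the tree of $U(W-v)$ such that
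$$v\in F(W-v,M)\qquad\text{and}\qquad|F(W-v,M)|\le\eps d|M|.$$
Say that $v\in W$ is \emph{good} if it belongs to $U(W)$, is not caught, conflicts with at most $d$ vertices, and lies in at most $d^2$ rainbow triangles of the whole coloring.

\begin{claim}\label{sample}
There is a set $W$ such that $|U(W)|\ge n/(4d)$ and at most $2\sqrt\eps\,|U(W)|$ vertices of $W$ are not good.
\end{claim}

\begin{proof}
Put each vertex in $W$ independently with probability $1/d$. Let $\Delta_v$ be the number of rainbow triangles containing $v$, so that $\sum\Delta_v\le3\eps^2d^2n$. Given that $v\in W$, the probability that $v\notin U(W)$ is at most $\Delta_v/d^2$. By Markov's inequality, the probability that $v$ has more than $d$ conflicts is at most $2\Delta_v/d^2$. Also, at most $3\eps^2n$ vertices have $\Delta_v>d^2$.

To count caught vertices, fix $\mathbf p$ and $F$. Let $F^*(W)$ be the union of the sets $F(W,M)$ over all nodes $M$ with $|F(W,M)|\le\eps d|M|$. It is enough to use the maximal such nodes, which are disjoint, so $|F^*(W)|\le\eps d|W|$. Since $W\setminus\{v\}$ is independent of the event $v\in W$,
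$$\sum_{v\in V}\mathbb P\left(v\in W,\ v\in F^*(W-v)\right)=\frac1{d-1}\sum_{v\in V}\mathbb P\left(v\notin W,\ v\in F^*(W)\right)\le\frac{2\eps n}{d}.$$

So the number $Y$ of vertices of $W$ that are not good has expectation $O(\eps)n/d$. For small $\eps$, some outcome therefore has $|W|-Y/\sqrt\eps\ge n/(2d)$. As $|U(W)|\ge|W|-Y\ge|W|/2$, this outcome is as required.
\end{proof}

Fix such a $W$ and write $U=U(W)$. Since $n/d\ge q$ and $\eps$ is small, $|U|\ge2$. From now on, nodes belong to the tree of $U$ unless we say otherwise. With the weights of Lemma \ref{weights}, put
$$x_S(L)=\chi\,\theta_S(L).$$
One should think of $x_S(L)$ as the share of the $\chi$ labels of $\phi_S$ that is available to the node $L$. We have $|L|/x_S(L)=|U|\theta_{\overline S}(L)/\chi$. Summing Lemma \ref{weights}(b) over the classes of $\phi_S$ that meet $N$ gives
\begin{equation}\label{step}
\sum_{M\text{ child of }N}|M|\frac{\ell_S(M)}{x_S(M)}\le|N|\frac{\ell_S(N)}{x_S(N)}.
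\end{equation}
Iterating, every family $\mathcal A$ of disjoint nodes satisfies
\begin{equation}\label{antichain}
\sum_{L\in\mathcal A}|L|\frac{\ell_S(L)}{x_S(L)}\le|U|.
\end{equation}

At prime nodes we need a stronger inequality. A \emph{split} consists of
\begin{itemize}
\item a pair of colors $Z=\{z_1,z_2\}$;
\item two $s$-sets $P,P'$ with $P\cap Z=\{z_1\}$ and $P'\cap Z=\{z_2\}$;
\item a pattern $\mathbf p=(\mathcal S,\mathcal T)$ such that $P,P'\in\mathcal T$ and some member of $\mathcal S$ contains $Z$.
\end{itemize}
Given a split and a child $M$ of a node $N$ with $Z(N)=Z$, put $\widetilde M=\mathrm{Ext}^{2d}_{\mathbf p}(W,M)$ and
$$t(M)=\frac1{5d}\sum_{Q,Q'}\min\left\{|Q\cap\widetilde M|,\ |Q'\cap\widetilde M|,\ d\right\},$$
where $Q$ ranges over the classes of $\phi_P$ and $Q'$ over the classes of $\phi_{P'}$.

\begin{claim}\label{pairs}
Fix a split and a node $N$ with $Z(N)=Z$. For any partition of the children of $N$ into two families $\mathcal C$ and $\mathcal D$,
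$$\sum_{M\in\mathcal C}t(M)+\sum_{M\in\mathcal D}\ell_P(M)\ell_{P'}(M)\le\ell_P(N)\ell_{P'}(N).$$
\end{claim}

\begin{proof}
Each $w\in\widetilde M$ shares its label under some $S\supset Z$ with a vertex $x\in M$, so the color of $wx$ is not in $Z$. On the other hand, $w$ is joined to every other child in the same color of $Z$ as $M$ is. Hence the sets $\widetilde M$ are disjoint.

Let $M\ne M'$ be children joined in color $z$, and suppose that $w\in\widetilde M$ and $w'\in\widetilde{M'}$ do not conflict. We show that $ww'$ has color $z$. With $x$ as above, $w'x$ has color $z$ and $ww'x$ is not rainbow. So the color of $ww'$ is either $z$ or lies outside $Z$. In the second case, for each $y\in N\setminus(M\cup M')$ the edges $yw,yw'$ have colors in $Z$, and these colors are equal because $ww'y$ is not rainbow. Then $M\cup M'$ is a module of $N$, which is impossible as $N$ is prime.

Only pairs $Q,Q'$ that both meet $N$ contribute to the left-hand side. It is enough to show that each such pair contributes at most $1$. Note that $Q$ spans no edge of color $z_1$ and $Q'$ spans no edge of color $z_2$.

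Suppose first that $Q$ and $Q'$ both meet some $M_0\in\mathcal D$. For any other child $M$, the set $M\cup\widetilde M$ is joined to $M_0$ in a single color of $Z$, so it misses $Q$ or $Q'$. The contribution is then exactly $1$.

Otherwise only $\mathcal C$ contributes. For $M\in\mathcal C$, let $a_M=\min\{|Q\cap\widetilde M|,|Q'\cap\widetilde M|,d\}$, and let $a=\sum a_M$. Choose sets $A_M\subset Q\cap\widetilde M$ and $A'_M\subset Q'\cap\widetilde M$ of size $a_M$. If $M,M'$ are joined in color $z_1$, then all pairs in $A_M\times A_{M'}$ conflict. If they are joined in color $z_2$, then all pairs in $A'_M\times A'_{M'}$ conflict. Each chosen vertex has at most $2d$ conflicts, so counting ordered pairs gives
$$a(a-d)\le\sum_{M\ne M'}a_Ma_{M'}\le4da.$$
Thus $a\le5d$, and the contribution $a/(5d)$ is at most $1$.
\end{proof}

\subsection{Choosing a node}

For $v\in U$, walk from the root towards the leaf $\{v\}$. Let $M(v)$ be the first node at which $x_S<q$ for some $s$-set $S$, or the leaf itself if there is no such node. The nodes $M(v)$ partition $U$. None of them is the root, since $\chi\ge q$ and $|U|\ge2$. Let $N(v)$ be the parent of $M(v)$. Then
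\begin{equation}\label{above}
x_S(N(v))\ge q\qquad\text{for every $s$-set }S.
\end{equation}

\begin{claim}\label{vertex}
There is a good vertex $v$ such that $M=M(v)$ and $N=N(v)$ satisfy the following.
\begin{enumerate}[(a)]
\item $x_S(M)\ge\eps\,\ell_S(M)$ and $x_S(N)\ge\eps\,\ell_S(N)$ for every $S$.
\item $\prod_{i=1}^kx_{S_i}(N)\gtrsim d|N|$ for every cover $(S_1,\dots,S_k)$.
\item For every $S$, either $\phi_S(v)\in\phi_S(N-v)$ or $x_S(N)\ge\eps|N|$.
\item If $|M|\ge\eps^{-2}$, then $|M^v|\ge|M|/2$, and for every $S$ either $\phi_S(v)\in\phi_S(M^v)$ or $x_S(M)\ge\eps|M|$.
\item $x_P(M)x_{P'}(M)\ge\eps^2t(M)$ for every split with $Z=Z(N)$.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim \ref{sample}, it is enough to show that each condition fails for at most $O(\sqrt\eps)|U|$ vertices. We may consider one set, cover or split at a time.

(a) Apply \eqref{antichain} to the maximal nodes $L$ with $x_S(L)<\eps\,\ell_S(L)$. Their total size is at most $\eps|U|$.

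(b) Call a node $L$ \emph{crowded} if $\ell_{S_i}(L)\le\eps|L|$ for all $i$ and $\prod_i\ell_{S_i}(L)\le\eps d|L|/2$. Such a node has $|L|\ge1/\eps$. By Observation \ref{stable}, all but at most $k\eps|L|+1\le|L|/2$ vertices $v\in L$ satisfy $|L^v|\ge|L|/2$ and $\phi_{S_i}(v)\in\phi_{S_i}(L^v)$ for all $i$. Each of these is caught. Indeed, for $\mathbf p=(\{S_1,\dots,S_k\},\emptyset)$ it lies in $\mathrm{Box}_{\mathbf p}(W-v,L^v)$, which has size at most $\prod_i\ell_{S_i}(L)\le\eps d|L^v|$. Considering the maximal crowded nodes, we see that at most $4\sqrt\eps|U|$ vertices lie in a crowded node.

If $N$ is not crowded and (a) holds, then either (b) holds directly or $x_{S_i}(N)\gtrsim|N|$ for some $i$. In the latter case (b) follows from \eqref{above}, since $q^{k-1}=d$.

(c) Let $Y$ be the set of $v$ with $\phi_S(v)\notin\phi_S(N(v)-v)$. For a class $Q$ of $\phi_S$, the nodes $N(v)$ with $v\in Y\cap Q$ are pairwise disjoint and meet $Q$. Iterating Lemma \ref{weights}(b), their $\theta_{\overline S}$-weights add up to at most $1$. There are at most $\chi$ classes, so $\sum_{v\in Y}|N(v)|/x_S(N(v))\le|U|$. Hence at most $\eps|U|$ vertices violate (c).

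(d) By Observation \ref{stable}(b), the first part fails for at most $\eps^2|U|$ vertices. By Observation \ref{stable}(c), at most $\ell_S(M)$ vertices $v\in M$ have $\phi_S(v)\notin\phi_S(M^v)$. By \eqref{antichain}, the sum of $\ell_S(M)$ over the parts $M$ of our partition with $x_S(M)<\eps|M|$ is at most $\eps|U|$.

(e) Consider the parts of our partition and all their ancestors. Put $t^*(L)=t(L)$ if $L$ is a part whose parent $L'$ has $Z(L')=Z$, and put $t^*(L)=\ell_P(L)\ell_{P'}(L)$ otherwise. Let
$$\psi(L)=|L|\sqrt{\frac{t^*(L)}{x_P(L)x_{P'}(L)}}.$$
We check that $\sum\psi(L)\le\psi(L')$, where $L'$ is a proper ancestor of a part and $L$ ranges over its children. If $Z(L')\ne Z$, this follows from \eqref{step} and the Cauchy--Schwarz inequality. If $Z(L')=Z$, then $x_P(L)x_{P'}(L)=x_P(L')x_{P'}(L')|L|/|L'|$. So the Cauchy--Schwarz inequality and Claim \ref{pairs} give
$$\sum_L\psi(L)=\sqrt{\frac{|L'|}{x_P(L')x_{P'}(L')}}\ \sum_L\sqrt{|L|\,t^*(L)}\le\psi(L').$$
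Thus the sum of $\psi$ over the parts is at most $\psi(U)\le|U|$, and at most $\eps|U|$ vertices violate (e).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{technical}]
Take $v,M,N$ from Claim \ref{vertex}, and write
$$b=|M|,\qquad Z=Z(N),\qquad x_S=x_S(M),\qquad X_S=x_S(N).$$
We will find a list $\mathcal F$ of $r$ sets of size $s$, with repetitions allowed, such that each color lies in exactly $s$ of them and
\begin{equation}\label{goal}
\prod_{S\in\mathcal F}x_S\gtrsim b^sq^{r-s}.
\end{equation}
By Lemma \ref{weights}(a), the left-hand side equals $\chi^r(b/|U|)^s$. Since $|U|\ge n/(4d)$, this will prove the theorem.

Call $S$ \emph{free} if $S\cap Z=\emptyset$. For free sets, $x_S=X_S\ge q$. If each color of $Z$ lies in exactly one member of a list of sets, then $\prod x_S=(b/|N|)\prod X_S$ over that list. So Claim \ref{vertex}(b) gives
\begin{equation}\label{once}
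\prod_{i=1}^kx_{S_i}\gtrsim db\quad\text{for every cover in which each color of $Z$ occurs exactly once.}
\end{equation}
Let $S_0$ minimize $x_S$ among the sets that are not free.

\medskip
\noindent\textbf{Case 1: $b<\eps^{-2}$ or $x_{S_0}\ge\eps b$.}
By Claim \ref{vertex}(a) we always have $x_S\ge\eps$. So in this case $x_S\gtrsim b$ whenever $S$ is not free. Arrange the colors on a cycle with those of $Z$ consecutive, and let $\mathcal F$ consist of the $r$ intervals of length $s$. If $|Z|=1$, then exactly $r-s$ of them are free, and \eqref{goal} follows.

If $|Z|=2$, number the colors along the cycle so that $Z=\{r,1\}$. Since $(k-1)s<r$, the intervals
$$[1,s],\ [s+1,2s],\ \dots,\ [(k-2)s+1,(k-1)s],\ [r-s+1,r]$$
form a cover to which \eqref{once} applies. They contribute $\Omega(bq^{k-1})$. Of the other intervals, $s-1$ contain $Z$ and the remaining $r-s-k+1$ are free. This gives \eqref{goal}.

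\medskip
\noindent\textbf{Case 2: $b\ge\eps^{-2}$ and $x_{S_0}<\eps b$.}
Now $M$ is not a leaf, so $x_{S_0}<q$ by the definition of $M(v)$. By Claim \ref{vertex}(d), we have $\phi_{S_0}(v)\in\phi_{S_0}(M^v)$ and $|M^v|\ge b/2$.

Arrange the colors of $S_0$ on a cycle with those of $Z\cap S_0$ consecutive. For each of the $s$ intervals $J$ of length $m$ on this cycle, the set $\overline{S_0}\cup J$ has $(k-1)s$ elements. Partition it into $k-1$ sets of size $s$, keeping its colors from $Z$ in the same set. We call this partition the \emph{row} of $J$, and write $y_J$ for the product of $x_S$ over the row. Each row forms a cover together with $S_0$.

Let $\mathcal F$ consist of all the rows and $s-m$ copies of $S_0$. It has $r$ members, and each color lies in exactly $s$ of them. We now estimate the rows. First, \eqref{once} gives
\begin{equation}\label{rowA}
x_{S_0}\,y_J\gtrsim db\qquad\text{if }J\cap Z=\emptyset.
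\end{equation}
Next we show that
\begin{equation}\label{rowB}
y_J\gtrsim bq^{k-2}\qquad\text{if }J\supset Z\cap S_0.
\end{equation}
Such a row consists of a set $P\supset Z$ and $k-2$ free sets. If $x_P\ge\eps b$, then \eqref{rowB} is clear. If $X_S\ge\eps|N|$ for some $S$ in the row, then by \eqref{above} the product of the $X_S$ over the row is $\Omega(|N|q^{k-2})$, and \eqref{rowB} follows again.

Otherwise let $\mathbf p=(\{S_0,P\},\mathcal T)$, where $\mathcal T$ consists of the free sets of the row. By Claim \ref{vertex}(c) and (d), $v\in\mathrm{Box}_{\mathbf p}(W-v,M^v)$. Since $v$ is not caught,
$$\eps db/2\le|\mathrm{Box}_{\mathbf p}(W-v,M^v)|\le\ell_{S_0}(M)\,\ell_P(M)\prod_{S\in\mathcal T}\ell_S(N)\lesssim x_{S_0}\,y_J.$$
As $x_{S_0}<q$ and $d=q^{k-1}$, this proves \eqref{rowB}.

If $|Z\cap S_0|=1$, then \eqref{rowA} applies to $s-m$ rows and \eqref{rowB} to the other $m$. Therefore
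\begin{equation}\label{total}
\prod_{S\in\mathcal F}x_S\gtrsim(db)^{s-m}\left(bq^{k-2}\right)^m=b^sq^{r-s},
\end{equation}
as required.

It remains to consider $Z=\{z_1,z_2\}\subset S_0$. Now \eqref{rowA} applies to $s-m-1$ rows and \eqref{rowB} to $m-1$ rows. The two remaining intervals $J,J'$ satisfy $J\cap Z=\{z_1\}$ and $J'\cap Z=\{z_2\}$. To obtain \eqref{total} it suffices to prove
\begin{equation}\label{rowC}
x_{S_0}\,y_J\,y_{J'}\gtrsim db^2q^{k-2}.
\end{equation}
The row of $J$ consists of a set $P\ni z_1$ and $k-2$ free sets. Let $A\ge q^{k-2}$ be the product of $x_S$ over these free sets. Define $P'\ni z_2$ and $A'$ in the same way for $J'$. Then
\begin{equation}\label{rewrite}
x_{S_0}\,y_J\,y_{J'}=x_{S_0}\,x_Px_{P'}AA'=\frac{b^2}{|N|^2}\,X_{S_0}(X_PA)(X_{P'}A').
\end{equation}
Suppose that $X_S\ge\eps|N|$ for some $S$ in the row of $J$. Then $X_PA\gtrsim|N|q^{k-2}$ by \eqref{above}, and $X_{S_0}X_{P'}A'\gtrsim d|N|$ by Claim \ref{vertex}(b). So \eqref{rowC} follows from \eqref{rewrite}. The same applies with $J$ and $J'$ exchanged.

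By Claim \ref{vertex}(c), we may thus assume that $\phi_S(v)\in\phi_S(N-v)$ for every $S$ in the union $\mathcal T$ of these two rows. Consider the split given by $Z,P,P'$ and $\mathbf p=(\{S_0\},\mathcal T)$. Since $N$ is prime, $M^v=M-v$. Since $v$ is good and $M$ is a module of $U$, the vertex $v$ lies in
$$E=\mathrm{Ext}^d_{\mathbf p}(W-v,M-v).$$
It is not caught, so $|E|>\eps d(b-1)$.

A vertex $w\in E-v$ belongs to $\widetilde M$ unless it gains more than $d$ conflicts when $v$ is put back into $W$. In that case the edge $vw$ lies in more than $d$ rainbow triangles. There are at most $2d$ such $w$, because $v$ lies in at most $d^2$ rainbow triangles. As $b\ge\eps^{-2}$, we get
$$|\widetilde M|\ge\eps d(b-1)-2d-1\gtrsim db.$$

Let $Q$ be a class of $\phi_P$. The vertices of $Q\cap\widetilde M$ are distinguished by their labels under $S_0$ and the free sets in the row of $J$. So Claim \ref{vertex}(a) gives $a:=|Q\cap\widetilde M|\lesssim x_{S_0}A$. Similarly, $a':=|Q'\cap\widetilde M|\lesssim x_{S_0}A'$ for every class $Q'$ of $\phi_{P'}$. Each of $x_{S_0}A$, $x_{S_0}A'$ and $d$ is at least $x_{S_0}q^{k-2}$. Hence
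$$\min\{a,a',d\}\gtrsim aa'\,\frac{\min\{x_{S_0}A,\ x_{S_0}A',\ d\}}{x_{S_0}^2AA'}\ge aa'\,\frac{q^{k-2}}{x_{S_0}AA'}.$$
Summing over $Q$ and $Q'$ and using Claim \ref{vertex}(e), we obtain
$$x_Px_{P'}\gtrsim t(M)\gtrsim\frac{|\widetilde M|^2\,q^{k-2}}{d\,x_{S_0}AA'}\gtrsim\frac{db^2q^{k-2}}{x_{S_0}AA'}.$$
By \eqref{rewrite} this is \eqref{rowC}, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cklms} I. Csisz\'ar, J. K\"orner, L. Lov\'asz, K. Marton and G. Simonyi, Entropy splitting for antiblocking corners and perfect graphs, \emph{Combinatorica} 10 (1990), 27--40.

\bibitem{ehr} A. Ehrenfeucht, T. Harju and G. Rozenberg, \emph{The Theory of 2-Structures}, World Scientific, 1999.

\bibitem{fgp} J. Fox, A. Grinshpun and J. Pach, The Erd\H{o}s--Hajnal conjecture for rainbow triangles, \emph{J. Combin. Theory Ser. B} 111 (2015), 75--125.

\bibitem{fsw} J. Fox, B. Sudakov and Y. Wigderson, Color-avoiding directed paths in tournaments, arXiv:2512.10438.

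\bibitem{frankl} P. Frankl, On Sperner families satisfying an additional condition, \emph{J. Combin. Theory Ser. A} 20 (1976), 1--11.

\bibitem{gallai} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{gallairoy} T. Gallai, On directed paths and circuits, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 115--118.

\bibitem{gw} B. G\"artner and E. Welzl, A simple sampling lemma: analysis and applications in geometric optimization, \emph{Discrete Comput. Geom.} 25 (2001), 569--590.

\bibitem{gish} L. Gishboliner, A characterization of easily testable induced digraphs and $k$-colored graphs, arXiv:2201.11447.

\bibitem{gl} W. T. Gowers and J. Long, The length of an $s$-increasing sequence of $r$-tuples, \emph{Combin. Probab. Comput.} 30 (2021), 686--721.

\bibitem{gms} A. Grebennikov, L. Mattos and T. Szab\'o, On almost Gallai colourings in complete graphs, arXiv:2503.17334.

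\bibitem{gs} A. Gy\'arf\'as and G. Simonyi, Edge colorings of complete graphs without tricolored triangles, \emph{J. Graph Theory} 46 (2004), 211--216.

\bibitem{kst} J. K\"orner, G. Simonyi and Zs. Tuza, Perfect couples of graphs, \emph{Combinatorica} 12 (1992), 179--192.

\bibitem{loh} P.-S. Loh, Directed paths: from Ramsey to Ruzsa and Szemer\'edi, arXiv:1505.07312.

\bibitem{wagner} A. Zs. Wagner, Large subgraphs in rainbow-triangle free colorings, \emph{J. Graph Theory} 86 (2017), 141--148; arXiv:1612.00471.

\end{thebibliography}

\end{document}
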